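\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\title[A short proof of the criteria for embedded eigenvalues]{A short proof of the sharp criteria for embedded eigenvalues of discrete Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
We study the half-line operators
\begin{equation*}
(Hu)(n)=u(n+1)+u(n-1)+V(n)u(n),\qquad \limsup_{n\to\infty}n|V(n)|=a.
\end{equation*}
By work of Liu and of Chu, Liu and Lyu, an energy $E=2\cos\pi k\in(-2,2)$ can be an eigenvalue exactly when $a$ is at least an explicit threshold. The threshold depends on whether $k$ is irrational, has an even denominator or has an odd denominator. We measure solutions in a norm whose unit ball is a regular polygon, and derive both halves of this theorem from one trigonometric identity.
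\begin{description}
\item[1] Below the threshold, $E$ is never an eigenvalue.
\item[2] At or above the threshold, $E$ is an eigenvalue for some $V$, with any prescribed boundary condition.
\end{description}
The proof treats even and odd denominators together and does not use the equation for the Pr\"ufer angle.
\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a real sequence. This paper concerns the equation
\begin{equation}\label{Geq}
(Hu)(n)=u(n+1)+u(n-1)+V(n)u(n)=Eu(n)\qquad(n\geq1)
\end{equation}
and the boundary condition
\begin{equation}\label{Gbc}
u(1)\cos\theta=u(0)\sin\theta .
\end{equation}
We call $E$ an eigenvalue if \eqref{Geq} has a nonzero $\ell^2$ solution satisfying \eqref{Gbc}. When $V$ tends to zero, the essential spectrum is $[-2,2]$. The question is how large
\begin{equation*}
a(V)=\limsup_{n\to\infty}n|V(n)|
\end{equation*}
must be for a given $E\in(-2,2)$ to be an eigenvalue.

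The question was first studied for $-u''+Vu$, with $a=\limsup_{x\to\infty} x|V(x)|$. The example of von Neumann and Wigner \cite{vNW} has a positive eigenvalue and $a<\infty$, while Kato \cite{Kato} excluded eigenvalues above $a^2$. On the half line, Atkinson and Everitt \cite{AE} lowered this bound to $4a^2/\pi^2$ and showed by means of sign type potentials that it is optimal.

On the lattice the answer depends on the arithmetic of $k$, where $E=2\cos\pi k$. For irrational $k$, a lower bound on $a(V)$ follows from an argument of Remling \cite{Rem}. Liu \cite{Liu} proved that this bound is sharp, and found the sharp bound for $k=p/q$ with $q$ even. The even case is the hard part of that paper. The Pr\"ufer angle has to be held near its best value, which is done by expanding the angle equation and correcting the potential in every period.

For odd $q$, the upper and lower bounds in \cite{Liu} do not agree. Chu, Liu and Lyu \cite{CLL} recently closed the gap. They combine local estimates, which balance radial decay against angular drift, with a partition theorem covering all possible long time behaviors of the angle. They also show that the threshold is attained, with different constructions for the three types of $k$.

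Our purpose is to give one short proof of all these results. It rests on two ideas.

The first is to change the norm. A solution is described by a complex amplitude $z_n$, whose modulus is the Pr\"ufer radius. For $k=p/q$, the fastest possible rate of change of $|z_n|$ depends on the angle, and this is why the angle had to be followed. We use instead the norm whose unit ball is a regular $2q$-gon. In this norm the rate is the same in every direction (Lemma \ref{Lkey}). Convexity turns this into a lower bound for every solution, however its angle moves.

The second is to build the eigenfunction backwards. Growth towards the origin is decay towards infinity, so the same convexity inequality also gives existence. No phase has to be preserved. The price is that the signs of the potential are obtained by compactness and not by a formula.

Several ingredients come from earlier work. The amplitude $z_n$ is a complex form of the modified Pr\"ufer variables \cite{KLS,KRS}, and sign type potentials are taken from \cite{AE,Liu}. Norms adapted to the extremal growth of matrix products are due to Barabanov \cite{Bar} and are standard in the theory of the joint spectral radius, although we need no result from that theory. The closest relative of Lemma \ref{Lkey} is the identity in \cite{CLL} that relates radial gain to angular drift for odd $q$. As in \cite{CLL}, the critical case is reached by a vanishing increase of the coupling on growing blocks. The only result we use without proof is the equidistribution of irrational rotations.

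Liu's paper also contains a bound on the set of all embedded eigenvalues, and constructions with many eigenvalues. We add short proofs of these at the end, so that all the main results of \cite{Liu} are covered. The bound uses the almost orthogonality idea of \cite{KLS,KRS}. The construction brings in the energies gradually, as Naboko \cite{Nab} and Simon \cite{Sim} did in the continuous case. See \cite{LL} for the resonant sets of energies, which we do not treat.

\section{Main results}

Write $E\in(-2,2)$ as $E=2\cos\pi k$ with $k\in(0,1)$. A rational $k=p/q$ is always in lowest terms, so that $q\geq2$. Let
\begin{equation}\label{GD}
D(k)=\frac2\pi\quad(k\text{ irrational}),\qquad
D\Big(\frac pq\Big)=\frac1q\sum_{j=0}^{q-1}\Big|\sin\frac{(2j+1)\pi}{q}\Big|,
\end{equation}
and define the threshold
\begin{equation*}
\cC(E)=\frac{\sin\pi k}{D(k)}.
\end{equation*}
With $r=\lfloor q/2\rfloor$, the sum in \eqref{GD} equals $2\sum_{j=0}^{r-1}\sin\frac{(2j+1)\pi}{q}=(1-\cos\frac{2\pi r}{q})/\sin\frac\pi q$. Therefore $D(p/q)$ is the constant
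\begin{equation}\label{GAB}
A_q=\frac{2}{q\sin\frac\pi q}\quad(q\text{ even}),\qquad
B_q=\frac{1+\cos\frac\pi q}{q\sin\frac\pi q}\quad(q\text{ odd})
\end{equation}
of \cite{Liu,CLL}. The sharp transition consists of the next two theorems.

\begin{theorem}\label{thm1}
Let $E\in(-2,2)$. If $a(V)<\cC(E)$, then \eqref{Geq} has no nonzero $\ell^2$ solution.
\end{theorem}

\begin{theorem}\label{thm2}
Let $E\in(-2,2)$, $a\geq\cC(E)$ and $\theta\in[0,\pi]$. There is a potential $V$ with $\lim_{n\to\infty}n|V(n)|=a$ for which $E$ is an eigenvalue with boundary condition \eqref{Gbc}. If $a>\cC(E)$, one can take $V(n)=\pm a/n$ for all large $n$.
\end{theorem}

\begin{remark}
The inequality $a<\cC(E)$ says that $aD(k)<1$ and $|E|<2\sqrt{1-a^2D(k)^2}$. Thus Theorem \ref{thm1} contains \cite[Theorem 2.1]{Liu}, where for odd $q$ the larger constant $B_q/\cos\frac{\pi}{2q}$ appears in place of $B_q$. Theorem \ref{thm2} contains \cite[Theorems 2.3, 2.4, 2.7 and 2.8]{Liu}. Together they also give \cite[Theorems 1.1 and 1.4]{CLL}. The numbers refer to the arXiv versions.
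\end{remark}

Let $P$ be the set of $E\in(-2,2)$ for which \eqref{Geq} has a nonzero $\ell^2$ solution.

\begin{corollary}\label{cor}
Let $a=a(V)$. If $a<1$, then $P$ has no point with $|E|<2\sqrt{1-a^2}$, whereas every $a\geq1$ is compatible with the eigenvalue $0$. If $a<\pi/2$, then $P$ has finitely many points in each compact subset of $\{|E|<2\sqrt{1-4a^2/\pi^2}\}$.
\end{corollary}

The remaining two results of this section are \cite[Theorems 2.11--2.13]{Liu}.

\begin{theorem}\label{thm3}
If $a=a(V)<\infty$, then $\sum_{E\in P}(4-E^2)\leq4a^2+4\min\{1,a\}$. In particular, $P$ is countable and can accumulate only at $\pm2$.
\end{theorem}

\begin{theorem}\label{thm4}
Let $\{E_j\}$ be finitely or countably many distinct points of $(-2,2)$ with $E_j+E_l\neq0$ for all $j,l$, and let $\theta_j\in[0,\pi]$. There is a potential $V$ for which each $E_j$ is an eigenvalue with boundary condition $\theta_j$. In the finite case $V(n)=O(1/n)$. In the countable case $|V(n)|\leq h(n)/(1+n)$, where $h$ is any prescribed positive function tending to infinity.
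\end{theorem}

Section \ref{Sabs} sets up the norm and proves Theorem \ref{thm1}. Section \ref{Sex} proves Theorem \ref{thm2} and Corollary \ref{cor}. These two sections contain the whole proof of the sharp transition. Theorems \ref{thm3} and \ref{thm4} are proved in Section \ref{Smany}.

\section{Proof of Theorem \ref{thm1}}\label{Sabs}

Fix $E$ and put $\kappa=\pi k$ and $\cC=\cC(E)$. Since $V$ is real, it is enough to consider real solutions $u$. As $\sin\kappa\neq0$, there is a unique $z_n\in\C$ with
\begin{equation*}
u(j)=\im(z_ne^{ij\kappa})\qquad\text{for }j=n-1,\,n,
\end{equation*}
and $|z_n|^2$ is comparable to $u(n-1)^2+u(n)^2$, with constants depending only on $k$. Define real linear maps of $\C$ by
\begin{equation*}
T_nz=\frac{\im(ze^{in\kappa})}{\sin\kappa}\,e^{-in\kappa}.
\end{equation*}
They satisfy $T_n^2=0$ and $|T_nz|\leq|z|/\sin\kappa$. The sequence $j\mapsto\im\big((T_nz_n)e^{ij\kappa}\big)$ equals $0$ at $j=n$ and $u(n)$ at $j=n+1$, while $\im(z_ne^{i(n+1)\kappa})=Eu(n)-u(n-1)$. Hence \eqref{Geq} at the site $n$ is equivalent to either of
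\begin{equation}\label{Grec}
z_{n+1}=(1-V(n)T_n)z_n,\qquad z_n=(1+V(n)T_n)z_{n+1}.
\end{equation}

We cut the half line at the squares. Let
\begin{equation*}
I_m=\{n\in\Z: m^2\leq n<(m+1)^2\},\qquad Z_m=z_{m^2}.
\end{equation*}
If $\sum_{n\in I_m}|V(n)|$ is bounded in $m$, then \eqref{Grec} shows that $|z_n|$ is comparable to $|Z_m|$ on $I_m$. Since $I_m$ has $2m+1$ points, in that case
\begin{equation}\label{Gl2}
u\in\ell^2\quad\Longleftrightarrow\quad\sum_m m|Z_m|^2<\infty.
\end{equation}

\begin{lemma}\label{Lblock}
If $|V(n)|\leq B/n$ on $I_m$, then
\begin{align}
Z_{m+1}&=Z_m-\sum_{n\in I_m}V(n)T_nZ_m+O(m^{-2})|Z_m|,\label{Gfor}\\
Z_m&=Z_{m+1}+\sum_{n\in I_m}V(n)T_nZ_{m+1}+O(m^{-2})|Z_{m+1}|,\label{Gback}
\end{align}
with constants depending only on $k$ and $B$.
\end{lemma}

\begin{proof}
Multiply the factors in \eqref{Grec} over $I_m$ and expand. The terms of degree at least two in $V$ have total norm at most $e^s-1-s$, where $s=\sum_{n\in I_m}|V(n)|/\sin\kappa\leq 3B/(m\sin\kappa)$.
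\end{proof}

We now introduce the norm. Let $\Psi=\frac{\pi}{2q}+\frac\pi q\Z$ if $k=p/q$, and $\Psi=\R$ if $k$ is irrational. Set
\begin{equation*}
\|w\|=\max_{\psi\in\Psi}\re(we^{-i\psi}).
\end{equation*}
The unit ball is a regular $2q$-gon in the first case and the disc in the second. In both cases $|w|/2\leq\|w\|\leq|w|$. For $z\neq0$, choose $\psi\in\Psi$ attaining the maximum for $z$, and let $f_z(w)=\re(we^{-i\psi})$. This real linear functional satisfies
\begin{equation}\label{Gsupp}
f_z(z)=\|z\|,\qquad f_z(w)\leq\|w\|\quad\text{for all }w\in\C.
\end{equation}

\begin{lemma}\label{Lkey}
As $m\to\infty$, uniformly in $z\neq0$,
\begin{equation*}
\sum_{n\in I_m}\frac{|f_z(T_nz)|}{n}=\frac{\cC^{-1}+o(1)}{m}\,\|z\|.
\end{equation*}
\end{lemma}

\begin{proof}
Write $z=|z|e^{i(\psi+\beta)}$, where $|\beta|\leq\frac{\pi}{2q}$ if $k=p/q$ and $\beta=0$ if $k$ is irrational. With $y_n=\psi+n\kappa$ we have
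\begin{equation*}
\|z\|=|z|\cos\beta,\qquad f_z(T_nz)=\frac{|z|}{\sin\kappa}\sin(y_n+\beta)\cos y_n .
\end{equation*}
Since $1/n=(1+O(1/m))/m^2$ on $I_m$, it suffices to show that
\begin{equation}\label{Gavg}
\frac{1}{2m+1}\sum_{n\in I_m}|\sin(y_n+\beta)\cos y_n|=\Big(\frac{D(k)}2+o(1)\Big)\cos\beta.
\end{equation}

For irrational $k$ the summand is $\frac12|\sin2y_n|$. The averages of a continuous function along an irrational rotation converge to its integral, uniformly in the starting point \cite[Chapter 6]{Wal}. So the left side tends to $1/\pi=D(k)/2$.

For $k=p/q$, any $q$ consecutive $y_n$ coincide modulo $\pi$, in some order, with the points $x_j=\frac{(2j+1)\pi}{2q}$, $0\leq j<q$. Because $|\beta|\leq\frac{\pi}{2q}$, every $x_j+\beta$ lies in $[0,\pi]$. Thus
\begin{equation*}
\sum_{j=0}^{q-1}|\sin(x_j+\beta)\cos x_j|
=\cos\beta\sum_{j=0}^{q-1}\sin x_j\,|\cos x_j|+\sin\beta\sum_{j=0}^{q-1}\cos x_j\,|\cos x_j|.
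\end{equation*}
The last sum vanishes, as the points $x_j$ are symmetric under $x\mapsto\pi-x$. By \eqref{GD}, what remains is $\frac q2D(k)\cos\beta$. The block $I_m$ consists of full periods and fewer than $q$ other points, and \eqref{Gavg} follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Choose $b$ with $a(V)<b<\cC$, and let $u$ be a nonzero solution, so that every $Z_m\neq0$. For large $m$ we have $|V(n)|\leq b/n$ on $I_m$. Apply $f_z$ with $z=Z_m$ to \eqref{Gfor}. By \eqref{Gsupp} and Lemma \ref{Lkey}, for large $m$,
\begin{equation*}
\|Z_{m+1}\|\geq f_z(Z_{m+1})\geq\Big(1-\frac{b/\cC+o(1)}{m}\Big)\|Z_m\|\geq\frac{m-1}{m}\|Z_m\|.
\end{equation*}
So $(m-1)\|Z_m\|$ is eventually nondecreasing, and $\|Z_m\|\geq c/m$ for some $c>0$. By \eqref{Gl2}, $u\notin\ell^2$.
\end{proof}

\section{Proof of Theorem \ref{thm2} and Corollary \ref{cor}}\label{Sex}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
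\emph{Step 1: one block.} Let $0<b\leq a+1$, and prescribe $Z_{m+1}=z\neq0$. On $I_m$ put $V(n)=\pm b/n$, with signs such that $V(n)f_z(T_nz)\geq0$, and solve \eqref{Grec} backwards. Apply $f_z$ to \eqref{Gback}. By \eqref{Gsupp} and Lemma \ref{Lkey},
\begin{equation}\label{Ggrow}
\|Z_m\|\geq f_z(Z_m)\geq\Big(1+\frac{b/\cC-\eta_m}{m}\Big)\|Z_{m+1}\|,
\end{equation}
where $0\leq\eta_m\to0$ does not depend on $z$ or $b$.

Let $\rho_m=m\log m$ for $m\geq2$. Since $\rho_{m+1}/\rho_m=1+(1+o(1))/m$, we may enlarge $\eta_m$ so that also $\rho_{m+1}/\rho_m\leq1+(1+\eta_m)/m$. Set
\begin{equation*}
b_m=\max\{a,\,(1+2\eta_m)\cC\}.
\end{equation*}
Then $b_m\to a$, and $b_m=a$ for large $m$ if $a>\cC$. Fix $m_0\geq2$ such that $b_m\leq a+1$ for $m\geq m_0$. For these $m$, \eqref{Ggrow} with $b=b_m$ gives
\begin{equation}\label{Gmono}
\rho_{m+1}\|Z_{m+1}\|\leq\rho_m\|Z_m\|.
\end{equation}

\emph{Step 2: passage to the limit.} For each $M>m_0$, start from $Z_M=1$ and apply Step 1 on $I_{M-1},\dots,I_{m_0}$ in turn. Rescale the solution so that $\|Z_{m_0}\|=1$. By \eqref{Gmono},
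\begin{equation}\label{Gdecay}
\|Z_m\|\leq\frac{\rho_{m_0}}{m\log m}\qquad(m_0\leq m\leq M).
\end{equation}
By a diagonal argument, there is a sequence $M\to\infty$ along which $Z_{m_0}$ converges and the sign chosen at each site is eventually constant. In the limit we get a potential with $V(n)=\pm b_m/n$ on $I_m$ for $m\geq m_0$, and a nonzero solution $u$ of \eqref{Geq} for $n\geq m_0^2$ that obeys \eqref{Gdecay} for all $m\geq m_0$. Since $\sum 1/(m\log^2m)<\infty$, \eqref{Gl2} shows that $u\in\ell^2$.

\emph{Step 3: the boundary condition.} Pick $N\geq m_0^2$ with $u(N)\neq0$. Keep $u(n)$ for $n\geq N$ and $V(n)$ for $n>N$, and define the earlier values afresh. Let $u(0)=\cos\theta$ and $u(1)=\sin\theta$, and choose $V(1)$ so that $u(2)=(E-V(1))\sin\theta-\cos\theta$ is nonzero. Let $u(n)=1$ for $2<n<N$, and
\begin{equation*}
V(n)=E-\frac{u(n+1)+u(n-1)}{u(n)}\qquad(2\leq n\leq N).
\end{equation*}
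Then \eqref{Geq} holds for all $n\geq1$, and so does \eqref{Gbc}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
By \eqref{GD}, $D(k)\leq1$ and $D(1/2)=1$. So the first sentence follows from Theorems \ref{thm1} and \ref{thm2}. On a compact set as in the second sentence, $\sin\pi k\geq2a/\pi+\varepsilon$ for some $\varepsilon>0$. By \eqref{GAB}, $D(p/q)\to2/\pi$ as $q\to\infty$. Hence Theorem \ref{thm1} excludes all irrational $k$ and all but finitely many denominators.
\end{proof}

\section{Proof of Theorems \ref{thm3} and \ref{thm4}}\label{Smany}

Let $E_j=2\cos\kappa_j$, $1\leq j\leq N$, be distinct points of $(-2,2)$ with $E_j+E_l\neq0$ for all $j,l$. Take a nonzero real solution $u_j$ at each $E_j$, with amplitudes $Z_m^j$. Put
\begin{equation*}
\sigma_j=\sin\kappa_j,\qquad g_j(n)=\sin(2n\kappa_j+2\arg Z^j_m)\quad(n\in I_m).
\end{equation*}
Divide \eqref{Gfor} by $Z_m$ and use $|1+w|=1+\re w+O(|w|^2)$. If $|V(n)|\leq B/n$ on $I_m$, we obtain
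\begin{equation}\label{Gmod}
\frac{|Z^j_{m+1}|}{|Z^j_m|}=1-\frac1{2\sigma_j}\sum_{n\in I_m}V(n)g_j(n)+O(m^{-2}).
\end{equation}
None of the numbers $\kappa_j+\kappa_l$, or $\kappa_j-\kappa_l$ with $j\neq l$, lies in $\pi\Z$. Summing geometric series therefore gives
\begin{equation}\label{Gorth}
\sum_{n\in I_m}g_j(n)g_l(n)=m\delta_{jl}+O(1).
\end{equation}
The constants depend only on $E_1,\dots,E_N$ and $B$.

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
Take $E_1,\dots,E_N\in P\cap(0,2)$ with $u_j\in\ell^2$, and let $b>a$. Set $S=\sum_j\sigma_j^2$ and $G_m=\prod_j|Z^j_m|^{\sigma_j^2/S}$. By \eqref{Gmod}, the Cauchy--Schwarz inequality and \eqref{Gorth}, for large $m$,
\begin{equation*}
\log\frac{G_{m+1}}{G_m}=-\frac1{2S}\sum_{n\in I_m}V(n)\sum_j\sigma_jg_j(n)+O(m^{-2})\geq-\frac{b}{m\sqrt{2S}}-O(m^{-2}).
\end{equation*}
Hence $G_m\geq c\,m^{-b/\sqrt{2S}}$ with $c>0$. But $G_m\leq\max_j|Z_m^j|$, so $\sum mG_m^2<\infty$ by \eqref{Gl2}. This forces $2S<b^2$. Letting $b\to a$, we get $\sum_j(4-E_j^2)=4S\leq2a^2$. The same bound holds on $(-2,0)$. Finally, $E=0$ contributes $4$, and by Theorem \ref{thm1} it can belong to $P$ only if $a\geq1$.
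\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm4}]
Let $u_j(0)=\cos\theta_j$ and $u_j(1)=\sin\theta_j$. Since $Z_m^j$ depends only on the values $V(n)$ with $n<m^2$, we can define $V$ block by block through
\begin{equation*}
V(n)=\frac4{m^2}\sum_{j\leq N_m}g_j(n)\qquad(n\in I_m),
\end{equation*}
with integers $N_m\geq0$ to be chosen. Then $(1+n)|V(n)|\leq16N_m$ on $I_m$. By \eqref{Gmod} and \eqref{Gorth}, for each $N$ there is an $M_N$, depending only on $E_1,\dots,E_N$, such that if $N_m=N$ and $m\geq M_N$, then
\begin{equation*}
\frac{|Z^j_{m+1}|}{|Z^j_m|}=1-\frac{2}{\sigma_jm}+O(m^{-2})\leq1-\frac3{2m}\qquad(j\leq N).
\end{equation*}
In the finite case, let $N_m$ be the number of energies. In the countable case, put $M_0=1$ and let $N_m\to\infty$ so slowly that $M_{N_m}\leq m$, $N_m\leq m$ and $16N_m\leq h$ on $I_m$. In both cases $V$ has the required size, the sums $\sum_{n\in I_m}|V(n)|\leq12N_m/m$ are bounded, and $|Z_m^j|=O(m^{-3/2})$ for every $j$. By \eqref{Gl2}, each $u_j$ is in $\ell^2$.
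\end{proof}

\end{document}
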